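\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{a4wide}

\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{remark}{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{Large Time Behaviour of the Likelihood and Efficient Estimation for Quantum Trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The record of an indirect measurement on a quantum system carries information on the unknown parameters of its dynamics. We study the likelihood of one long record, in finite dimension and without any non demolition condition. For irreducible jump-diffusion stochastic master equations with lossy detectors, and more generally under a filter stability condition, we prove local asymptotic normality at every value of the parameter. For identifiable models it follows that the maximum likelihood estimator is asymptotically normal and efficient, that the posterior law is asymptotically Gaussian, and that the filter run with the estimated parameter converges to the true state. Without stability, the estimator keeps its rate at every value of the parameter and its efficiency at almost every value. The exceptional set can be dense. Without irreducibility, analytic models are locally asymptotically mixed normal almost everywhere, with a Fisher information selected by the wave function collapse.
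\end{abstract}

\section*{Introduction}

A quantum system $\mathcal S$ monitored by photodetection or homodyne detection produces a classical signal. From this record one computes the conditional state of $\mathcal S$, called the \textit{quantum trajectory} \cite{BG}. The computation requires the initial state, and also the Hamiltonian, the couplings and the detector efficiencies. In practice these depend on an unknown parameter $\theta$, which has to be estimated from the same record. In continuous quantum sensing, this estimation is the purpose of the experiment.

The usual method is based on the likelihood of the record \cite{Mab,GW,GM,Six}, and its precision is assessed through the Fisher information. This presupposes that the information grows linearly in time and that the Cram\'er--Rao bound is attained along a single record. The question is a continuous version of the collapse problem. Indeed, $\theta$ can be seen as a non demolition observable of an enlarged system \cite{GW,Six}, and its posterior law plays the role of the populations of the pointer states.

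For non demolition measurements, the collapse and its rate were obtained by Bauer and Bernard \cite{BB} and, in continuous time, by Benoist and Pellegrini \cite{BP}, who also treated an unknown initial state. Observables with continuous spectrum are studied in \cite{BCFFS}, and maximum likelihood estimation in \cite{BGP}. In these works the record is a mixture of processes with independent increments. For general trajectories, Bompais, Amini and Pellegrini \cite{BAP} proved consistency when $\theta$ ranges over a finite set, and left the continuous case open. Asymptotic normality is known for time averages of the record \cite{Gu,CBG}, for the unmeasured quantum output \cite{Gu,GK,GKG}, and for estimators built from many independent diffusive records \cite{KN}. The Fisher information of the full record is stated as an open problem in \cite{Gu}. For classical hidden Markov models the theory is well developed \cite{BR,BRR,DM}, but it rests on positivity conditions which quantum trajectories need not satisfy.

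In this article we treat the full record of a finite dimensional system. Consider a stochastic master equation with irreducible Lindblad operator and lossy detectors, meaning that the efficiencies are smaller than one and that the counters, if any, have dark counts. Let $\hat\theta_n$ be the maximum likelihood estimator at time $n$, computed from an arbitrary faithful initial state. We show that at every identifiable value $\theta_0$,
$$\sqrt n\,(\hat\theta_n-\theta_0)\Longrightarrow\mathcal N\big(0,I(\theta_0)^{-1}\big),$$
where $I(\theta_0)$ is the Fisher information of the record per unit time. The likelihood is locally asymptotically normal, so this covariance is optimal in the sense of H\'ajek and Le Cam \cite{IH,LY}. The posterior law collapses with the same Gaussian profile. These results hold for any primitive measurement scheme whose filter is stable in the sense of Assumption (S) below. Filter stability itself is studied in \cite{vH,ABBP,BAGG}.

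We then remove the assumptions. Without stability, $\sqrt n(\hat\theta_n-\theta_0)$ still has Gaussian tails, and the limit theorems hold for almost every $\theta_0$. Two examples show that they can fail at some points, and even on a dense set. Without irreducibility, the likelihood of an analytic model is asymptotically mixed normal at almost every $\theta_0$. Its information $I^\Upsilon$ depends on a random variable $\Upsilon$ which generalizes the limit pointer state of \cite{BP}. We do not classify the limits at the exceptional points.

The proofs use the quantum structure twice. The amplitudes of the system and its environment are smooth on the scale $n^{-1/2}$ even where the log-likelihood is singular. Moreover, a stable filter contracts the quantum Fisher information of the conditional state, and this forces $I$ to be continuous.
\bigskip

The article is organized as follows. Section 1 presents the models and the estimate on amplitudes. Section 2 is devoted to the Fisher information and to the large time behaviour of the likelihood. Section 3 deals with the estimation of the parameter and of the state.

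\section{Parametrized quantum trajectories}

\subsection{System state evolution}

Let $\mathcal H=\mathbb C^d$ and let $\Theta\subset\mathbb R^k$ be open. A state is a density matrix on $\mathcal H$. We write $\|\cdot\|_1$ for the trace norm or the $L^1$ norm, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\begin{definition}
A model consists of a standard probability space $(\Xi,\lambda)$, a measurable map $\pi$ from $\Xi$ to a standard Borel space $\mathcal Y$, and a $C^\infty$ map $\theta\mapsto K_\theta\in L^2(\lambda;\mathcal B(\mathcal H))$ such that $\int K_\theta^*K_\theta\,d\lambda=\mathrm{Id}$.
\end{definition}

Here $\xi\in\Xi$ is the outcome of an ideal measurement, of which only $y=\pi(\xi)$ is recorded. Let $\mu$ be the law of $\pi$ and let $\lambda_y$ be the conditional law of $\xi$ given $y$. Put
$$\Phi_{\theta,y}(X)=\int K_\theta XK_\theta^*\,d\lambda_y,\qquad \Phi_\theta=\int\Phi_{\theta,y}\,d\mu(y).$$
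By the Sobolev embedding, we may choose versions such that $\theta\mapsto K_\theta\in L^2(\lambda_y)$ is smooth for almost every $y$.

For a word $y=(y_1,\dots,y_n)$, set $\Phi_{\theta,y}=\Phi_{\theta,y_n}\circ\dots\circ\Phi_{\theta,y_1}$ and
$$p^n_{\theta,\rho}(y)=\Tr\Phi_{\theta,y}(\rho),\qquad y\cdot\rho=\Phi_{\theta,y}(\rho)/p^n_{\theta,\rho}(y).$$
Similarly, $K^n_\theta=K_\theta(\xi_n)\cdots K_\theta(\xi_1)$. The functions $p^n_{\theta,\rho}$ are the densities, with respect to $\mu^n$, of the marginals of a probability $\PP_{\theta,\rho}$ on $\mathcal Y^{\mathbb N}$. The quantum trajectory is $\rho_n=(y_1,\dots,y_n)\cdot\rho$. We denote by $(\mathcal F_n)$ the natural filtration and by $T$ the shift. Given $\mathcal F_n$, the future record has law $\PP_{\theta,\rho_n}$. Unless stated otherwise, a ratio is set to zero where its denominator vanishes.

Let us check that stochastic master equations are covered. Take a Hamiltonian $H$ and operators $C_i$, indexed by diffusive channels $i\in\mathcal D$ and counting channels $i\in\mathcal J$. Let $\mathcal L$ be the associated Lindblad operator. Let $\eta_i\in[0,1]$ be the efficiencies and $\nu_i\geq0$ the dark count rates. The linear form of the equation is
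\begin{multline}\label{sme}
d\sigma=\mathcal L(\sigma)dt+\sum_{i\in\mathcal D}\sqrt{\eta_i}\,(C_i\sigma+\sigma C_i^*)\,dy_i\\
+\sum_{i\in\mathcal J}(\eta_iC_i\sigma C_i^*+\nu_i\sigma-\sigma)(dN_i-dt).
\end{multline}
Under the reference measure, the $y_i$ are Wiener processes and the $N_i$ are Poisson processes of rate one. The likelihood is $\Tr\sigma(t)$ and the state is $\sigma(t)/\Tr\sigma(t)$.

Introduce further Wiener processes $B_i$, and write $N_i=N_i'+N_i''$ with Poisson processes of rate $1/2$, all independent. Let $K(0)=\mathrm{Id}$ and
\begin{multline}\label{kraus}
dK=\Big[G\,dt+\sum_{i\in\mathcal D}\sqrt{\eta_i}\,C_i\,dy_i+\sum_i\sqrt{1-\eta_i}\,C_i\,dB_i\\
+\sum_{i\in\mathcal J}\big((\sqrt{2\eta_i}\,C_i-1)dN_i'+(\sqrt{2\nu_i}-1)dN_i''\big)\Big]K(t-),
\end{multline}
where $G=-iH-\frac12\sum_iC_i^*C_i+\frac12\sum_{i\in\mathcal J}(1-\nu_i)$. By It\^o's formula, $\sigma(t)$ is the conditional expectation of $K(t)\sigma(0)K(t)^*$ given the record $(y_i,N_i)$. The Picard series shows that $K(1)$ is an entire $L^2$-valued function of the coefficients of \eqref{kraus}. We assume that $H$, $C_i$, $\sqrt{\eta_i}$, $\sqrt{1-\eta_i}$ and $\sqrt{\nu_i}$ are smooth in $\theta$. Then $K_\theta=K(1)$ is a model, $\Phi_\theta=e^{\mathcal L_\theta}$, and $\mathcal F_n$ is generated by the whole record on $[0,n]$.

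\subsection{Primitivity condition}

The following assumption is in force everywhere except in Section \ref{sec:collapse}.
\medskip

\noindent\textbf{Assumption (P):} For every $\theta$ there is a state $\varrho_\theta>0$ such that $\Phi_\theta^n(\rho)\to\varrho_\theta$ for all states $\rho$.
\medskip

For \eqref{sme}, this means that $\mathcal L_\theta$ is irreducible. Under (P), the eigenvalue $1$ of $\Phi_\theta$ is simple and dominant, so $\varrho_\theta$ is smooth. We write $\PP_\theta$ and $p^n_\theta$ when $\rho=\varrho_\theta$. The law $\PP_\theta$ is stationary. Below, $C,c>0$ and $\kappa<1$ denote constants which are independent of time and uniform for $\theta$ in a compact set.

For every state $\rho$ we have $\rho\leq C\varrho_\theta$ and $\pm(\Phi^j_\theta(\rho)-\varrho_\theta)\leq C\kappa^j\varrho_\theta$. Hence, for every integrable function $f$ of the record,
\begin{equation}\label{mix}
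\PP_{\theta,\rho}\leq C\,\PP_\theta,\qquad
\big|\EE_\theta[f\circ T^{n+j}\,|\,\mathcal F_n]-\EE_\theta f\big|\leq C\kappa^j\,\EE_\theta|f|.
\end{equation}
As in \cite{BFPP}, the dependence on the initial state is described by the matrices $M^\theta_n=\Phi^*_{\theta,y}(\mathrm{Id})/p^n_\theta(y)$. They satisfy $p^n_{\theta,\rho}=\Tr[M_n^\theta\rho]\,p^n_\theta$ and form a bounded $\PP_\theta$ martingale, with limit $M^\theta_\infty$. Put
$$a_n(\theta)=\EE_\theta\|M_n^\theta\|_2^2,\qquad a(\theta)=\sup_na_n(\theta).$$
Each $a_n$ is continuous, and $\EE_\theta\|M_n^\theta-M_l^\theta\|_2^2=a_n(\theta)-a_l(\theta)$ for $n\geq l$.

The next lemma replaces the usual bounds on the derivatives of the log-likelihood. The choice of phase in its proof comes from \cite{Gu,GK}.

\begin{lem}\label{lem:amp}
Let $\Theta_0\subset\Theta$ be compact. There exist $r,C>0$ with the following property. For all $n\geq1$, $\theta\in\Theta_0$ and all states $\rho$, there are Hilbert--Schmidt operators $A_u(y)$, $|u|\leq r$, and a function $\Lambda(y)$ such that
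$$A_uA_u^*=\Phi_{\theta+u/\sqrt n,\,y}(\rho),\qquad\|A_u-A_v\|_2\leq\Lambda\,|u-v|,\qquad\int\Lambda^2d\mu^n\leq C.$$
In particular $u\mapsto(p^n_{\theta+u/\sqrt n,\rho})^{1/2}$ is $\Lambda$-Lipschitz. The same holds with $\varrho_{\theta+u/\sqrt n}$ in place of $\rho$.
\end{lem}

\begin{proof}
Take $r$ smaller than the distance from $\Theta_0$ to the complement of $\Theta$. Differentiating the normalization of $K_\theta$ shows that $\beta=-i\int\Tr[\nabla K_\theta\,\varrho_\theta K_\theta^*]d\lambda$ is a real vector. Put
$$A_u=e^{-i\sqrt n\,\beta\cdot u}K^n_{\theta+u/\sqrt n}\,\rho^{1/2},\qquad
\Psi_{h,h'}(X)=e^{-i\beta\cdot(h-h')}\int K_{\theta+h}XK_{\theta+h'}^*\,d\lambda.$$
In $L^2(\lambda^n)$ we have $\langle A_v,A_u\rangle=\Tr\Psi^n_{u/\sqrt n,v/\sqrt n}(\rho)$.

For small $(h,h')$, the map $\Psi_{h,h'}$ has a simple eigenvalue $z(h,h')$ near $1$. This eigenvalue and its spectral projection $\Pi$ are smooth. By the Cauchy formula for the resolvent, $\Psi^n-z^n\Pi$ and each of its derivatives are $O(\kappa^n)$. The choice of $\beta$ gives $\nabla z(0,0)=0$. Thus $n\ln z(u/\sqrt n,v/\sqrt n)$ and each of its derivatives in $(u,v)$ are bounded uniformly in large $n$. It follows that, for every multi-index $\alpha$,
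$$\|\partial_u^\alpha A_u\|^2_{L^2(\lambda^n)}=\partial^\alpha_u\partial^\alpha_v\langle A_v,A_u\rangle\big|_{v=u}\leq C_\alpha.$$
For bounded $n$ this estimate is immediate.

Now fix $y$, and regard $A_u\in L^2(\lambda_y;\mathcal B(\mathcal H))$, with $\lambda_y=\otimes_j\lambda_{y_j}$, as an operator from $L^2(\lambda_y;\mathcal H)$ to $\mathcal H$. Let $\Lambda(y)=\sup_{|u|\le r}\|\nabla_uA_u(y)\|_2$. The Sobolev inequality bounds $\Lambda(y)^2$ by $C\sum_{|\alpha|\leq k+2}\int_{|u|\leq r}\|\partial^\alpha_uA_u(y)\|_2^2\,du$, and we integrate over $y$. For the last claim, replace $\rho^{1/2}$ by the smooth function $\varrho_{\theta+u/\sqrt n}^{1/2}$.
\end{proof}

\section{Fisher information and asymptotic normality}

\subsection{Information rate}

Let $S_n(\theta)=\nabla\ln p^n_\theta$ be the score and $I_n(\theta)=\EE_\theta[S_nS_n^{\mathsf T}]$ the Fisher information. Lemma \ref{lem:amp} gives $\Tr I_n\leq Cn$. Since $\nabla p^n_\theta=0$ where $p^n_\theta=0$, we have $\nabla\EE_\theta g=\EE_\theta[gS_n]$ for bounded $\mathcal F_n$-measurable $g$. By stationarity, it follows that
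\begin{equation}\label{proj}
\EE_\theta[S_n\,|\,y_{j+1},\dots,y_{j+l}]=S_l\circ T^j,\qquad j+l\leq n.
\end{equation}

We call $g$ \textit{local} if it is bounded and $\mathcal F_l$-measurable for some $l$. We then put $G_n=\sum_{j=0}^{n-l}g\circ T^j$. By \eqref{mix}, $\Var_\theta(G_n)/n$ converges locally uniformly to a continuous function $\sigma^2_\theta(g)$ of $\theta$.

The first theorem identifies the information of the full record with the best signal to noise ratio of a time average. Its proof is an approximate form of the superadditivity of Fisher information.

\begin{thm}\label{thm:rate}
For every $\theta$, the limit $I(\theta)=\lim I_n(\theta)/n$ exists, and
\begin{equation}\label{var}
v^{\mathsf T}I(\theta)v=\sup_{g\ \mathrm{local}}\big\{2\,\partial_v\EE_\theta g-\sigma_\theta^2(g)\big\},\qquad v\in\mathbb R^k.
\end{equation}
Moreover, for all $n,j\geq1$,
\begin{equation}\label{upper}
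I_n(\theta)\leq(n+j)(1+C\kappa^j)\,I(\theta).
\end{equation}
\end{thm}

\begin{proof}
Denote by $J_v$ the supremum in \eqref{var}. Expanding the square gives
\begin{equation}\label{square}
\frac1n\EE_\theta\big(v\cdot S_n-G_n+\EE_\theta G_n\big)^2=\frac1nv^{\mathsf T}I_nv-2\,\partial_v\EE_\theta g+\sigma_\theta^2(g)+o(1),
\end{equation}
locally uniformly in $\theta$. Hence $\liminf v^{\mathsf T}I_nv/n\geq J_v$.

Now let $g$ be bounded and $\mathcal F_n$-measurable, and let $m=n+j$. By \eqref{mix},
$$\Var_\theta\sum_{i=0}^{N-1}g\circ T^{im}\leq N(1+C\kappa^j)\Var_\theta g.$$
The sum $\sum_{i<Nm}g\circ T^i$ consists of $m$ shifted copies of this one. Therefore $\sigma^2_\theta(g)\leq w\Var_\theta g$, with $w=m(1+C\kappa^j)$. Letting $g$ tend to $v\cdot S_n/w$ in $L^2$, we get $J_v\geq v^{\mathsf T}I_nv/w$. The choice $j=\lceil\sqrt n\rceil$ gives $\limsup v^{\mathsf T}I_nv/n\leq J_v$. This proves \eqref{var} and \eqref{upper}, and the matrix limit exists by polarization.
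\end{proof}

\subsection{Local asymptotic normality}

\begin{definition}
A point $\theta_0$ is regular if, for $f=\Tr I$ and for $f=a$, the mean of $|f-f(\theta_0)|$ over the ball of centre $\theta_0$ and radius $s$ tends to zero with $s$.
\end{definition}

Both functions are locally bounded and lower semicontinuous. By the theorems of Lebesgue and Baire, \textit{the regular points have full measure and contain a dense $G_\delta$ set}. In Section \ref{sec:stab} we show that a given point is regular when the filter is stable there.

\begin{thm}\label{thm:lan}
Let $\theta_0$ be regular, $I=I(\theta_0)$ and $\Delta_n=S_n(\theta_0)/\sqrt n$. Let $(u_n)$ be bounded and $\theta_n=\theta_0+u_n/\sqrt n$. For every state $\rho$, under $\PP_{\theta_0,\rho}$, we have $\Delta_n\Rightarrow\mathcal N(0,I)$ and
\begin{equation}\label{lan}
\ln\frac{p^n_{\theta_n,\rho}}{p^n_{\theta_0,\rho}}=u_n\cdot\Delta_n-\frac12u_n^{\mathsf T}Iu_n+o(1)\quad\text{in probability}.
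\end{equation}
Moreover, $Z_n=p^n_{\theta_n}/p^n_{\theta_0}$ is uniformly integrable under $\PP_{\theta_0}$, $\ln Z_n$ has the same expansion, and
\begin{equation}\label{tv}
\big\|p^n_{\theta_n,\rho}-Z_n\,p^n_{\theta_0,\rho}\big\|_1\to0.
\end{equation}
\end{thm}

\begin{proof}
Fix a ball $B$ centred at $0$ which contains the $u_n$. An index $u$ refers to the parameter $\theta_0+u/\sqrt n$ at time $n$, and $\langle\cdot\rangle$ denotes the mean over $u\in B$. By Lemma \ref{lem:amp}, $\|\nabla_up_u\|_1$ and $\|\nabla_up_{u,\rho}\|_1$ are bounded uniformly in $n$ and $u\in B$.
\smallskip

\textit{Step 1: one statistic approximates all the scores.} Let $0<\eps\leq1$. By \eqref{var}, there is a local $g=(g_1,\dots,g_k)$ such that the continuous function $J(\theta)=\sum_i(2\partial_i\EE_\theta g_i-\sigma^2_\theta(g_i))$ satisfies $J(\theta_0)\geq\Tr I-\eps$. By \eqref{upper} and \eqref{square}, uniformly near $\theta_0$,
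$$\frac1n\EE_\theta\big|S_n(\theta)-G_n+\EE_\theta G_n\big|^2\leq\Tr I(\theta)-J(\theta)+o(1).$$
The right side is at most $\eps+o(1)$ at $\theta_0$. By regularity, so is its mean over $\theta\in\theta_0+B/\sqrt n$.

Let $\Gamma_n=(G_n-\EE_0G_n)/\sqrt n$, and let $D$ be the Jacobian matrix of $\EE_\theta g$ at $\theta_0$. Then $\EE_u\Gamma_n\to Du$ uniformly on $B$. Also $D-I=\lim\EE_0[(\Gamma_n-\Delta_n)\Delta_n^{\mathsf T}]$ has norm at most $C\sqrt\eps$. By the Cauchy--Schwarz inequality, the quantity
\begin{equation}\label{ode}
\big\langle\|\nabla_up_u-(\Gamma_n-Iu)p_u\|_1\big\rangle+\EE_0|\Gamma_n-\Delta_n|
\end{equation}
has upper limit at most $C\sqrt\eps$. The variance of $\Gamma_n$ under $\PP_u$ has the same limit as under $\PP_0$, uniformly on $B$. Thus $\limsup_n\sup_B\EE_u|\Gamma_n|^2\leq C$, with $C$ independent of $\eps$. By a diagonal choice, we obtain statistics $\Gamma_n$ for which \eqref{ode} tends to zero and $\sup_B\EE_u|\Gamma_n|^2\leq C$.
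\smallskip

\textit{Step 2: integration in $u$.} Fix $t>0$ and put
$$q_u=\mathbf 1_{|\Gamma_n|\leq t}\;p_u\exp\big(-u\cdot\Gamma_n+\tfrac12u^{\mathsf T}Iu\big).$$
Then $\|\nabla_uq_u\|_1$ is uniformly bounded, and its mean tends to zero. The functions $u\mapsto\|q_u-q_0\|_1$ are therefore uniformly Lipschitz, they vanish at $0$, and their gradients tend to zero in $L^1(B)$. By the Arzel\`a--Ascoli theorem,
$$\sup_{u\in B}\|q_u-q_0\|_1\to0.$$
Since $\PP_u(|\Gamma_n|>t)\leq C/t^2$ and $t$ is arbitrary, this gives the expansion of $\ln Z_n$.

It also shows that any limit law $\gamma$ of $\Gamma_n$ under $\PP_0$ satisfies
$$1-C/t^2\leq\int_{|x|\leq t}e^{u\cdot x-u^{\mathsf T}Iu/2}\,d\gamma(x)\leq1,\qquad u\in B,$$
whenever $\gamma(|x|=t)=0$. Hence $\gamma=\mathcal N(0,I)$. Every limit law of $Z_n$ thus has mean one, while $\EE_0Z_n\leq1$. It follows that $(Z_n)$ is uniformly integrable and that $\|p_{u_n}-Z_np_0\|_1=1-\EE_0Z_n\to0$.
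\smallskip

\textit{Step 3: the initial state.} Put $m_l=\Tr[M^{\theta_0}_l\rho]$ and $\phi_{n,l}(u)=\|p_{u,\rho}-m_l\,p_u\|_1$. For fixed $l$, uniformly on $B$,
$$\phi_{n,l}(u)\leq(a-a_l)(\theta_0+u/\sqrt n)^{1/2}+o(1).$$
By regularity, $\lim_l\limsup_n\langle\phi_{n,l}\rangle=0$. The $\phi_{n,l}$ are uniformly Lipschitz, so the same holds for their suprema over $B$. The norm in \eqref{tv} is at most
$$\phi_{n,l}(u_n)+C\|p_{u_n}-Z_np_0\|_1+\EE_0\big[Z_n|m_n-m_l|\big].$$
The martingale $(m_n)$ is bounded and $(Z_n)$ is uniformly integrable. Letting $n$ and then $l$ go to infinity proves \eqref{tv}.

Since $\PP_{\theta_0,\rho}\leq C\PP_{\theta_0}$ and $\ln Z_n$ is tight, \eqref{lan} follows. Finally, take $u_n=u$. Then $\EE_{\theta_0,\rho}Z_n\to1$ by \eqref{tv}. By uniform integrability, every limit law of $\Delta_n$ under $\PP_{\theta_0,\rho}$ has Laplace transform $e^{u^{\mathsf T}Iu/2}$.
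\end{proof}

\subsection{Stability}\label{sec:stab}

The next assumption concerns the single value $\theta_0$, and it requires no rate of convergence.
\medskip

\noindent\textbf{Assumption (S):} At $\theta=\theta_0$,
\begin{itemize}
\item[(S1)] $p^1_{\theta_0}>0$ almost everywhere, and the laws $\PP_{\theta_0,\rho}$ are mutually equivalent;
\item[(S2)] for every state $\rho$, $\|y\cdot\rho-y\cdot\varrho_{\theta_0}\|_1\to0$ in $\PP_{\theta_0,\rho}$ probability, where $y=(y_1,\dots,y_n)$ and $n\to\infty$.
\end{itemize}

\begin{thm}\label{thm:stab}
Under Assumption (S), the functions $I$ and $a$ are continuous at $\theta_0$. In particular, $\theta_0$ is regular.
\end{thm}

We need two lemmas. Note first that (S1) gives, by induction, $p^n_{\theta_0,\rho}>0$ almost everywhere for each $n$ and $\rho$. For $y\in\mathcal Y^l$, put $\bar\rho_y=y\cdot\varrho_\theta$ and
$$\delta_\theta(y)=\sup_\tau\big\|\Phi_{\theta,y}(\tau)-p^l_{\theta,\tau}(y)\,\bar\rho_y\big\|_1,\qquad
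\omega_l(\theta)=\sup_\rho\EE_\theta\Big[1\wedge\frac{\delta_\theta}{p^l_{\theta,\rho}}\Big].$$
The suprema are over states, and here the ratio is infinite when its denominator vanishes. Taking $\rho=\varrho_\theta$ and using $\delta_\theta\leq Cp^l_\theta$, we get $\int\delta_\theta\,d\mu^l\leq C\omega_l(\theta)$. Conditioning on $\mathcal F_{n-l}$ then gives
\begin{equation}\label{window}
\EE_{\theta,\rho}\big\|\rho_n-\bar\rho_{(y_{n-l+1},\dots,y_n)}\big\|_1\leq C\omega_l(\theta),\qquad n\geq l.
\end{equation}

\begin{lem}\label{lem:omega}
Under (S), each $\omega_l$ is continuous at $\theta_0$, and $\omega_l(\theta_0)\to0$.
\end{lem}

\begin{proof}
The denominators are positive almost everywhere at $\theta_0$. By dominated convergence, the expectation defining $\omega_l$ is jointly continuous at each point $(\theta_0,\rho)$. The first claim follows by compactness.

Applying (S2) to a basis of $\mathcal B(\mathcal H)$ made of states, we find that $\delta_{\theta_0}/p^l_{\theta_0}\to0$ in $\PP_{\theta_0}$ probability. If $\rho^{(l)}\to\rho$ along a subsequence, then $p^l_{\theta_0,\rho^{(l)}}/p^l_{\theta_0}\to\Tr[M_\infty\rho]$. This limit is almost surely positive by (S1). The second claim follows, again by compactness.
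\end{proof}

For $\rho\geq0$ and Hermitian $X$, the quantum Fisher information \cite{BC} is
$$F(\rho,X)=\sup_{R=R^*}\big\{2\Tr XR-\Tr\rho R^2\big\}=\sum_{i,j}\frac{2|X_{ij}|^2}{e_i+e_j}.$$
The entries are taken in an eigenbasis of $\rho$, with eigenvalues $e_i$, and here $0/0=0$ and $x/0=\infty$ for $x>0$. Put $F^\circ(\rho,X)=\inf_{s\in\mathbb R}F(\rho,X-s\rho)$. The square roots of $F$ and $F^\circ$ satisfy the triangle inequality in $X$. We use two more elementary facts.
\begin{itemize}
\item[(F1)] If $\rho=AA^*$ and $X=AB^*+BA^*$, then $F(\rho,X)\leq4\|B\|_2^2$. If $F(\rho,X)$ is finite, equality is attained by $A=\rho^{1/2}$ and $B=RA/2$, with $R$ a maximizer.
\item[(F2)] $F(\rho,X)=F^\circ(\rho,X)+(\Tr X)^2/\Tr\rho$.
\end{itemize}

\begin{lem}\label{lem:contr}
If $F(\rho,X)<\infty$, then
$$\int F^\circ\big(\Phi_{\theta,y}(\rho),\Phi_{\theta,y}(X)\big)\,d\mu^l(y)\leq C\sqrt{\omega_l(\theta)}\;F(\rho,X).$$
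\end{lem}

\begin{proof}
By homogeneity, assume that $\Tr\rho=1$ and $F(\rho,X)=4$. Take $A,B$ attaining equality in (F1). Then $\tau=BB^*$ is a state and $\|X\|_1\leq2$. The image of $(\rho,X,\tau)$ under $\Phi_{\theta,y}$ has the same form, with $K^l_\theta A$ and $K^l_\theta B$ in place of $A$ and $B$.

Let $s=p^l_{\theta,\rho}(y)$ and $t=p^l_{\theta,\tau}(y)$. If $st=0$, the integrand vanishes. Otherwise it equals $t\,F^\circ(\rho',X')$, where
$$\rho'=\Phi_{\theta,y}(\rho)/s,\qquad X'=\Phi_{\theta,y}(X)/\sqrt{st},\qquad\tau'=\Phi_{\theta,y}(\tau)/t.$$
We have $F^\circ(\rho',X')\leq4$ and $|\Tr X'|\leq2$. In an eigenbasis of $\rho'$, with eigenvalues $e_i$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{entries}
|X'_{ij}|^2\leq(e_i+e_j)(\tau'_{ii}+\tau'_{jj}).
\end{equation}

Let $0<\eps\leq1$. Outside a set of $\PP_{\theta,\tau}$ probability at most $C\omega_l(\theta)/\eps$, we have $\delta_\theta\leq\eps\min(s,t)$. In that case $\rho'$ and $\tau'$ are within $\eps$ of $\bar\rho_y$, and $Y=X'-(\Tr X')\rho'$ satisfies $\|Y\|_1\leq4\eps$. In the sum defining $F(\rho',Y)$, the terms with $e_i+e_j\geq\eps$ contribute at most $32\eps$. For the other terms $\tau'_{ii}+\tau'_{jj}\leq5\eps$, so each is at most $C\eps$ by \eqref{entries}. The integral is thus at most $C\eps+C\omega_l(\theta)/\eps$, and we optimize in $\eps$.
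\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
For a word $yy'$ of length $n$ with $y\in\mathcal Y^l$,
$$p_\theta^n\,\Tr[(M_n^\theta-M_l^\theta)\rho]=\Tr\Phi_{\theta,y'}\big(\Phi_{\theta,y}(\rho)-p^l_{\theta,\rho}(y)\bar\rho_y\big).$$
The $L^1$ norm of this function is at most $\int\delta_\theta\,d\mu^l$. Since the martingale is bounded, $a-a_l\leq C\omega_l$. By Lemma \ref{lem:omega}, $a$ is continuous at $\theta_0$.

We turn to $I$. Fix a unit vector $v$, denote $\partial_v$ by a dot, and put $\iota_n=v^{\mathsf T}I_nv$ and $\iota=v^{\mathsf T}Iv$. By Lemma \ref{lem:omega}, we can fix $l$ and a neighbourhood $U$ of $\theta_0$ on which the factor $C\sqrt{\omega_l}$ of Lemma \ref{lem:contr} is at most $1/4$. For $y\in\mathcal Y^n$, define
$$\sigma_n=\Phi_{\theta,y}(\varrho_\theta),\qquad X_n=\dot\sigma_n-(v\cdot S_n)\sigma_n,\qquad b_n^2=\int F(\sigma_n,X_n)\,d\mu^n.$$
Since $\Tr X_n=0$, we have $F(\sigma_n,X_n)=F^\circ(\sigma_n,\dot\sigma_n)$. If $y'$ denotes the next $m$ outcomes, then
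\begin{equation}\label{leibniz}
\dot\sigma_{n+m}-(v\cdot S_n)\sigma_{n+m}=\Phi_{\theta,y'}(X_n)+\dot\Phi_{\theta,y'}(\sigma_n).
\end{equation}
Take $m=l$. Apply Lemma \ref{lem:contr} to the first term on the right and (F1) to the second. This gives $b_{n+l}\leq\frac12b_n+2\|\dot K^l_\theta\|_{L^2}$. As $b_0$ is bounded, there is a constant $b$ such that $b_n\leq b$ for all $\theta\in U$ and all multiples $n$ of $l$.

Now let $m$ and $n$ be multiples of $l$. The trace of the left side of \eqref{leibniz}, divided by $p^{n+m}_\theta$, is $v\cdot(S_{n+m}-S_n)$. By \eqref{proj}, its squared norm in $L^2(\PP_\theta)$ is $\iota_{n+m}-\iota_n$. By (F1) and (F2), the contribution of $\Phi_{\theta,y'}(X_n)$ has norm at most $b_n$. Therefore
\begin{equation}\label{incr}
\Big|\sqrt{\iota_{n+m}(\theta)-\iota_n(\theta)}-\sqrt{\EE_\theta\,j_m(\theta,\rho_n)}\Big|\leq b,\qquad
j_m(\theta,\rho)=\int\frac{(\dot p^m_{\theta,\rho})^2}{p^m_{\theta,\rho}}\,d\mu^m.
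\end{equation}

The last integrand is dominated by $4\int\|\dot K^m_\theta\|_2^2\,d\lambda_y$, which is continuous in $\theta$ with values in $L^1(\mu^m)$. By (S1), $j_m$ is then jointly continuous at each $(\theta_0,\rho)$. So $j_m(\theta,\cdot)$ converges uniformly to the continuous function $j_m(\theta_0,\cdot)$ as $\theta\to\theta_0$. By \eqref{window} and stationarity, for any $l'$ and all $n\geq l'$, the law of $\rho_n$ is within Wasserstein distance $C\omega_{l'}(\theta)$ of the law of $\rho_{l'}$. The latter is weakly continuous in $\theta$. Lemma \ref{lem:omega} now gives
$$\lim_{\theta\to\theta_0}\limsup_{n\to\infty}\big|\EE_\theta\,j_m(\theta,\rho_n)-\EE_{\theta_0}j_m(\theta_0,\rho_n)\big|=0.$$
We compare \eqref{incr} at $\theta$ and at $\theta_0$, and take quadratic means over $n=0,m,2m,\dots$. The increments of $\iota_n$ telescope, and we obtain
$$\limsup_{\theta\to\theta_0}\big|\sqrt{m\,\iota(\theta)}-\sqrt{m\,\iota(\theta_0)}\big|\leq2b.$$
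Since $m$ is arbitrarily large, $\iota$ is continuous at $\theta_0$.
\end{proof}

Let us verify (S) for stochastic master equations. The proof of (S1) adapts Furstenberg's argument for products of random matrices \cite{BL}.

\begin{prop}\label{prop:sme}
Consider \eqref{sme} at $\theta_0$, with $\mathcal L$ irreducible and $\nu_i>0$ for all $i\in\mathcal J$. Then (S1) holds. Condition (S2) holds in each of the following cases:
\begin{itemize}
\item[(a)] $\eta_i<1$ for all $i$;
\item[(b)] the trajectory purifies, that is, $\Tr\rho_n^2\to1$ almost surely under $\PP_{\theta_0}$.
\end{itemize}
\end{prop}

An algebraic criterion for (b) under perfect detection can be found in \cite{BFPP2}.

\begin{proof}
We drop $\theta_0$ and let $y$ be the record on $[0,t]$. Let $K^0(t)$ solve \eqref{kraus} without the jump terms. It is continuous in $t$ and invertible. Keeping only the event where all clicks are dark counts, we get for $X\geq0$
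\begin{equation}\label{dark}
\Phi_y(X)\geq\prod_{i\in\mathcal J}\nu_i^{N_i(t)}\int K^0(t)XK^0(t)^*\,d\lambda_y.
\end{equation}
In particular, all likelihoods are positive almost everywhere. For a subspace $W$ with projector $P_W$, let $y\cdot W$ be the range of $\Phi_y(P_W)$. By \eqref{dark}, it contains $K^0(t)W$ almost surely.

Let $\Omega_W=\{W\subset\ker M_\infty\}$ and $E_W=\EE[M_\infty\mathbf 1_{\Omega_W}]$, so that $\PP_\rho(\Omega_W)=\Tr[\rho E_W]$. Suppose that (S1) fails. Then $E_W\neq0$ for some $W\neq\{0\}$. Let $s$ be the largest dimension of such a subspace. We have $s<d$, because $\Tr[M_\infty\varrho]=1$. The events $\Omega_W$ with $\dim W=s$ are almost surely disjoint, so the sum of the corresponding $E_W$ is at most $\mathrm{Id}$. Hence their largest operator norm $w>0$ is attained on a finite nonempty family $\mathcal W$.

Almost surely, $M_\infty$ is a positive multiple of $\Phi_y^*(M_\infty\circ T^t)$. Thus $\Omega_W$ occurs exactly when the shifted record lies in $\Omega_{y\cdot W}$. Take $W\in\mathcal W$ and a state $\rho$ with $\Tr[\rho E_W]=w$. Then
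$$w=\EE_\rho\Tr\big[(y\cdot\rho)\,E_{y\cdot W}\big].$$
Since $\dim y\cdot W\geq s$, this forces $y\cdot W\in\mathcal W$ for almost every $y$. So $K^0(t)W=y\cdot W\in\mathcal W$ almost surely, for all rational $t$. By continuity, $K^0(t)W=W$. It follows that $e^{t\mathcal L}(P_W)$ is supported in $W$, which contradicts irreducibility. This proves (S1).

In case (b), we use the inequality $\Tr[M_n\rho]\;y\cdot\rho\leq C\,y\cdot\varrho$. Since $\Tr[M_\infty\rho]>0$, both states concentrate on the same line, and (S2) follows.

In case (a), choose an integer $t$ such that $e^{t\mathcal L}$ maps every state to a positive definite matrix. The map $X\mapsto\int K^0(t)XK^0(t)^*d\lambda$ has the same property, since the terms of its Dyson series are positive multiples of those of $e^{t\mathcal L}$. So, for all nonzero $x,z\in\mathcal H$, the open set $\{K:\langle z,Kx\rangle\neq0\}$ meets the support of the law of $K^0(t)$.

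Let $O$ be an open set which meets this support. The matrix $K^0(t)$ depends on $y$ only through the processes $\sqrt{\eta_i}\,y_i+\sqrt{1-\eta_i}\,B_i$. As $\eta_i<1$, a Cameron--Martin shift of $y_i$ can be compensated by one of $B_i$. The set of diffusive records with $\lambda_y(K^0(t)\in O)=0$ is therefore invariant under these shifts. It has measure zero or one, hence zero. Using a countable base of open sets and \eqref{dark}, we conclude that, for almost every $y$, the map $\Phi_y$ sends every state to a positive definite matrix.

By Birkhoff's theorem \cite{Bir}, such a map has an image of finite diameter in the Hilbert projective metric and is a strict contraction. By the ergodic theorem, the product of the successive contraction coefficients tends to zero almost surely. This proves (S2).
\end{proof}

\subsection{Exceptional parameters}

Neither part of (S) can be dropped. In both examples $\mathcal H=\mathbb C^2$, the set $\Xi$ is finite, and the operators are normalized for the counting measure.
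\smallskip

\textit{A hidden pointer.} Let $x_j,z_j$ be independent signs with mean $\theta\in(-1,1)$, and let $y_j=(x_{j-1}x_j,z_j)$. This is the model with
$$K_\theta(x,x',z)=\tfrac12\sqrt{(1+\theta x')(1+\theta z)}\;|x'\rangle\langle x|,\qquad\pi(x,x',z)=(xx',z).$$
It satisfies (P), and (S1) holds at $0$. The record determines $(x_j)$ up to a global sign. Hence the finite dimensional laws of $u\mapsto p^n_{u/\sqrt n}/p^n_0$ converge to those of
$$u\mapsto e^{u\zeta_1-u^2}\cosh(u\zeta_2),$$
with $\zeta_1,\zeta_2$ independent standard Gaussian variables. The logarithm of this function is not quadratic, so the conclusion of Theorem \ref{thm:lan} fails at $0$.
\smallskip

\textit{A dense exceptional set.} Let $R_\theta$ be the rotation of angle $\theta\in(0,\pi/2)$. Consider the perfect measurement with outcomes $0,1,2$ and
$$K_\theta(0)=R_\theta/\sqrt2,\qquad K_\theta(1)=|1\rangle\langle1|/\sqrt2,\qquad K_\theta(2)=|2\rangle\langle2|/\sqrt2.$$
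It is a variant of the rotational instruments of \cite{BCJP}. The products of length three span $\mathcal B(\mathcal H)$, so (P) holds. The outcomes $1$ and $2$ reset the state, so (S2) holds.

The word $1\,0^m\,2$ has probability $2^{-m-3}\sin^2(m\theta)$. Suppose that $m\theta_0\in\pi\mathbb Z$, and let $N$ count the occurrences of this word before time $n$. Then $N=0$ under $\PP_{\theta_0}$. Under $\PP_{\theta_0+1/\sqrt n}$, the mean of $N$ has a positive limit. Its second moment is bounded by \eqref{mix}, since occurrences cannot overlap. Thus the probability of $N>0$ stays away from zero, and the two sequences of laws are not contiguous. Local asymptotic normality fails at every rational multiple of $\pi$ in $(0,\pi/2)$.

\subsection{Wave function collapse and mixed normality}\label{sec:collapse}

In this subsection we do not assume (P). A \textit{decomposition} at $\theta$ consists of an integer $m$ and isometries $V_\alpha:\mathbb C^{d_\alpha}\to\mathcal H$, with mutually orthogonal ranges, such that:
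\begin{itemize}
\item each range is invariant under $K^m_\theta$;
\item each \textit{block} $K^\alpha_\theta=V_\alpha^*K^m_\theta V_\alpha$, with outcomes in $\mathcal Y^m$, satisfies (P);
\item $\Tr[P\,\Phi_\theta^{ml}(\rho)]\to1$ as $l\to\infty$ for all states $\rho$, where $P=\sum_\alpha V_\alpha V_\alpha^*$.
\end{itemize}
A decomposition always exists with $m=d!$. Indeed, the recurrent space of a channel absorbs all the mass and is an orthogonal sum of minimal invariant subspaces \cite{BN}. Each of these splits into $q\leq d$ cyclic subspaces, on which $\Phi_\theta^q$ is primitive \cite{EHK}.

We call $\theta_0$ \textit{admissible} if three conditions hold. There is a decomposition which is smooth in $\theta$ near $\theta_0$. The point $\theta_0$ is regular for each block. Two blocks with the same stationary law at $\theta_0$ have the same scores there. We then denote by $\mathcal P$ the set of these stationary laws, and by $I^\gamma$ the information rate of a block with law $\gamma\in\mathcal P$, divided by $m$.

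\begin{thm}\label{thm:lamn}
If $\theta\mapsto\Phi_\theta$ is real analytic, then almost every point is admissible.

For any model and any admissible $\theta_0$, there are $\mathcal F_n$-measurable variables $\Upsilon_n\in\mathcal P$ and $\Delta_n\in\mathbb R^k$ with the following properties under every $\PP_{\theta_0,\rho}$. The sequence $(\Upsilon_n)$ converges almost surely to a random variable $\Upsilon$. Conditionally on $\Upsilon=\gamma$, we have $\Delta_n\Rightarrow\mathcal N(0,I^\gamma)$. For every bounded $(u_n)$, with $\theta_n=\theta_0+u_n/\sqrt n$,
$$\ln\frac{p^n_{\theta_n,\rho}}{p^n_{\theta_0,\rho}}=u_n\cdot\Delta_n-\frac12u_n^{\mathsf T}I^\Upsilon u_n+o(1)\quad\text{in probability}.$$
\end{thm}

\begin{proof}
The conditions defining a decomposition are conditions on supports and spectra. They are semialgebraic in $(\Phi^m_\theta,(V_\alpha))$. By semialgebraic choice and stratification \cite{BCR}, the set of channels is a finite union of semialgebraic analytic submanifolds, on each of which the $V_\alpha$ can be chosen analytic. These pieces are described by the signs of finitely many polynomials. Composed with $\theta\mapsto\Phi_\theta^m$, the polynomials become analytic functions, whose signs are locally constant outside a closed null set. Outside this set the decomposition can be chosen locally smooth.

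Almost every point is regular for all blocks. Moreover, the gradient of a smooth function vanishes almost everywhere on its zero set. We apply this to $\EE^\alpha_\theta g-\EE^{\alpha'}_\theta g$, for $g$ in a countable determining family of local functions. The first claim follows.

Now let $\theta_0$ be admissible. We count time in units of $m$ for the blocks, and put $N=\lfloor n/m\rfloor$ and $j=\lfloor\sqrt N\rfloor$. Choose a vector valued local function whose means under the laws of $\mathcal P$ are distinct. Let $\Upsilon_n$ be the law whose mean is closest to the time average of this function up to time $N$. Put
$$\Delta_n=n^{-1/2}S^{\Upsilon_n}_{N-j}\circ T^j,\qquad R_n=\exp\big(u_n\cdot\Delta_n-\tfrac12u_n^{\mathsf T}I^{\Upsilon_n}u_n\big),$$
where $S^\gamma$ is the score of a block with law $\gamma$.

Fix $\eps>0$, and write $\sigma(y)=\Phi_{\theta_0,y}(\rho)$ for $y\in\mathcal Y^{ml}$. For $\sigma\geq0$ we have $\|\sigma-P\sigma P\|_1\leq2(\Tr\sigma\,\Tr[(1-P)\sigma])^{1/2}$. We can thus choose $l$ such that $\int\|\sigma-P\sigma P\|_1d\mu^{ml}\leq\eps$. Let $\sigma^\alpha=V_\alpha^*\sigma V_\alpha$, computed at $\theta_0$, and define measures on records by
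$$\mathbb Q^\alpha_\theta(dy,dy')=\mu^{ml}(dy)\,\PP^\alpha_{\theta,\sigma^\alpha(y)}(dy').$$
Here $\PP^\alpha_{\theta,\sigma}$ is extended linearly in $\sigma$. The ranges of the $V_\alpha$ are invariant and orthogonal, so coherences between them do not affect the record. Hence, in total variation norm on the whole record,
\begin{equation}\label{approx}
\Big\|\PP_{\theta,\rho}-\sum_\alpha\mathbb Q^\alpha_\theta\Big\|\leq\eps+o(1)\qquad\text{as }\theta\to\theta_0.
\end{equation}

Under $\mathbb Q^\alpha_{\theta_0}$, the record $y'$ is that of the block $\alpha$ started from $\int\sigma^\alpha d\mu^{ml}$. Let $\gamma$ be the stationary law of this block. By the ergodic theorem, $\Upsilon_n=\gamma$ eventually. By \eqref{proj} and Theorem \ref{thm:rate}, the score of the times $j+1,\dots,N$ differs from that of the times $l+1,\dots,N+1$ by $o(\sqrt n)$ in $L^2$. Let $Z^\alpha_n$ be the stationary likelihood ratio of the block on the latter interval. Theorem \ref{thm:lan} shows that, under $\mathbb Q^\alpha_{\theta_0}$, the variable $\Delta_n$ is asymptotically $\mathcal N(0,I^\gamma)$ and $Z^\alpha_n-R_n\to0$ in measure. Since $\eps$ is arbitrary in \eqref{approx}, the claims on $\Upsilon_n$ and $\Delta_n$ follow.

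By \eqref{tv} and dominated convergence in $y$, the measure $\mathbb Q^\alpha_{\theta_n}-Z_n^\alpha\mathbb Q^\alpha_{\theta_0}$ tends to zero in norm on $\mathcal F_{m(N+1)}$. By uniform integrability,
$$\limsup_n\int|Z^\alpha_n-R_n\wedge t|\,d\mathbb Q^\alpha_{\theta_0}\leq h(t).$$
Here $h(t)\to0$ as $t\to\infty$, and $h$ does not depend on $l$, because the limit laws of $Z_n^\alpha$ do not. Using \eqref{approx} at $\theta_n$ and at $\theta_0$, and restricting to $\mathcal F_n$, we get
$$\limsup_n\big\|p^n_{\theta_n,\rho}-(R_n\wedge t)\,p^n_{\theta_0,\rho}\big\|_1\leq(1+t)\eps+d\,h(t).$$
Let $\eps\to0$ and then $t\to\infty$. Since $\ln R_n$ is tight, the expansion follows.
\end{proof}

\begin{remark}
In the non demolition model of \cite{BP}, the blocks are the pointer states. Given the pointer $\gamma$, the outputs are Brownian motions with drifts $r(i|\gamma)$ and Poisson processes with rates $\ell(i|\gamma)$. Every point at which these rates are positive and the pointers are non degenerate is admissible. There, $\Upsilon$ is the limit pointer state and
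$$I^\gamma=\sum_{i\in\mathcal D}\nabla r(i|\gamma)\nabla r(i|\gamma)^{\mathsf T}+\sum_{i\in\mathcal J}\frac{\nabla\ell(i|\gamma)\nabla\ell(i|\gamma)^{\mathsf T}}{\ell(i|\gamma)}.$$
\end{remark}

\section{Estimation}

\subsection{Parameter estimation}

We assume (P) again. Let $\Theta_0\subset\Theta$ be compact, with $\theta_0$ in its interior. The record has law $\PP_{\theta_0,\rho}$, where both $\theta_0$ and $\rho$ are unknown. Fix a trial state $\tilde\rho>0$. Let $\hat\theta_n$ be any measurable maximizer of $\theta\mapsto p^n_{\theta,\tilde\rho}$ on $\Theta_0$. Let $\Pi_n$ be the posterior law obtained from this likelihood and from a bounded prior density on $\Theta_0$, continuous and positive at $\theta_0$.
\medskip

\noindent\textbf{Assumption (ID):} We have $\PP_\theta\neq\PP_{\theta_0}$ for all $\theta\in\Theta_0\setminus\{\theta_0\}$. For each $v\neq0$ there is an $n$ such that $\partial_vp^n_{\theta_0}\neq0$ in $L^1$.
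\medskip

By Theorem \ref{thm:rate}, the second condition means exactly that $I=I(\theta_0)$ is invertible.

\begin{thm}\label{thm:mle}
Under Assumption (ID), there are $C,c>0$ such that, for all $n\geq1$, $R>0$ and all states $\rho$,
\begin{equation}\label{tail}
\PP_{\theta_0,\rho}\big(\sqrt n\,|\hat\theta_n-\theta_0|\geq R\big)\leq Ce^{-cR^2}.
\end{equation}
Suppose moreover that $\theta_0$ is regular. Then, in $\PP_{\theta_0,\rho}$ probability,
$$\sqrt n\,(\hat\theta_n-\theta_0)-I^{-1}\Delta_n\to0,\qquad\big\|\Pi_n-\mathcal N\big(\hat\theta_n,(nI)^{-1}\big)\big\|_{\mathrm{TV}}\to0.$$
In particular, $\sqrt n(\hat\theta_n-\theta_0)$ converges to $\mathcal N(0,I^{-1})$ in law and with all its moments.
\end{thm}

\begin{proof}
We follow the method of Ibragimov and Has'minskii \cite{IH}, with Lemma \ref{lem:amp} as the modulus of continuity.

There is a vector valued local function $g$ such that $|\EE_\theta g-\EE_{\theta_0}g|\geq c|\theta-\theta_0|$ on $\Theta_0$. Indeed, the second part of (ID) provides components for which this holds near $\theta_0$. The first part and compactness provide finitely many further components for the rest of $\Theta_0$.

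By \eqref{mix}, the martingale $j\mapsto\EE_\theta[G_n|\mathcal F_j]$ has uniformly bounded increments. Azuma's inequality gives $\PP_\theta(|G_n-\EE_\theta G_n|\geq t)\leq Ce^{-ct^2/n}$. Comparing $G_n$ with its two means, we obtain a test between $\theta$ and $\theta_0$ whose two errors are at most $Ce^{-cn|\theta-\theta_0|^2}$. Put $U_n=\sqrt n(\Theta_0-\theta_0)$ and $f_u=(p^n_{\theta_0+u/\sqrt n,\tilde\rho})^{1/2}$. By \eqref{mix} and the Cauchy--Schwarz inequality,
$$\int f_0f_u\,d\mu^n\leq Ce^{-c|u|^2},\qquad u\in U_n.$$

Divide $\mathbb R^k$ into cubes of diameter $r$. Let $D$ be the intersection of one of them with $U_n$, and let $s$ be its distance to the origin. For $\eps\leq1$, the set $D$ has an $\eps$-net with at most $C\eps^{-k}$ points. By Lemma \ref{lem:amp},
$$\int f_0\,\sup_{u\in D}f_u\,d\mu^n\leq C\eps^{-k}e^{-cs^2}+C\eps.$$
Choose $\eps=e^{-cs^2/(k+1)}$. Let $V_R$ be the sum of $\sup_Df_u/f_0$ over the sets $D$ which meet $\{|u|\geq R\}$. Since $\rho\leq C\tilde\rho$, summation gives
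$$\EE_{\theta_0,\rho}V_R\leq Ce^{-cR^2},$$
with new constants. If $\sqrt n|\hat\theta_n-\theta_0|\geq R$, then $V_R\geq1$. This proves \eqref{tail}.

Now let $\theta_0$ be regular. By Lemma \ref{lem:amp}, the Lipschitz constant of $u\mapsto f_u/f_0$ on a fixed ball is bounded in $L^2(\PP_{\theta_0,\rho})$. Theorem \ref{thm:lan}, applied to $\tilde\rho$ on finite nets, therefore gives
\begin{equation}\label{unif}
\sup_{|u|\leq R}\Big|\ln\frac{f_u^2}{f_0^2}-u\cdot\Delta_n+\frac12u^{\mathsf T}Iu\Big|\to0\quad\text{in probability}.
\end{equation}
The quadratic function is strictly concave, with maximum at $I^{-1}\Delta_n$. Together with \eqref{tail}, this proves the claims on $\hat\theta_n$.

In the variable $u$, the posterior density is proportional to $f_u^2/f_0^2$ times the prior density at $\theta_0+u/\sqrt n$. The integral of this product over $\{|u|\geq R\}$ is at most $CV_R^2$. On $\{|u|\leq R\}$ we use \eqref{unif}. Letting $n$ and then $R$ go to infinity proves the claim on $\Pi_n$.
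\end{proof}

\subsection{State estimation}

An experimenter who knows neither the initial state nor the parameter can compute
$$\tilde\rho_n=\Phi_{\hat\theta_n,y}(\tilde\rho)\big/p^n_{\hat\theta_n,\tilde\rho}(y),\qquad y=(y_1,\dots,y_n).$$

\begin{prop}\label{prop:state}
Under Assumptions (S) and (ID), $\|\tilde\rho_n-\rho_n\|_1\to0$ in $\PP_{\theta_0,\rho}$ probability.
\end{prop}

\begin{proof}
Let $\rho^u_n$ be the filter started from $\tilde\rho$ with parameter $\theta=\theta_0+u/\sqrt n$. Fix $u$. By \eqref{window}, under $\PP_{\theta,\tilde\rho}$, it is within $C\omega_l(\theta)$ in mean of a function of the last $l$ outcomes. As $n\to\infty$, this function converges almost everywhere to its value at $\theta_0$. Since $f_0/f_u$ is tight by \eqref{unif}, the approximation also holds in $\PP_{\theta_0,\rho}$ probability. Lemma \ref{lem:omega} and \eqref{window} at $\theta_0$ then give $\rho^u_n-\rho_n\to0$ in probability.

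By Lemma \ref{lem:amp}, we have locally $\rho^u_n=A_uA_u^*/f_u^2$, so the derivative of $u\mapsto\rho_n^u$ is bounded by $4\Lambda/f_u$. By \eqref{unif}, the supremum of this bound over a fixed ball is tight. The convergence is therefore uniform on balls, and we conclude with \eqref{tail}.
\end{proof}

Combining Proposition \ref{prop:sme} and Theorem \ref{thm:stab} with the results above gives the statement announced in the introduction.

\begin{cor}
Consider the stochastic master equation \eqref{sme}, with $\mathcal L_\theta$ irreducible for all $\theta$ and with positive dark count rates on all counters. Assume that all efficiencies are smaller than one, or that the trajectories purify. Then $I$ is continuous and the likelihood is locally asymptotically normal at every $\theta_0$. At every $\theta_0$ satisfying (ID), and for every initial state, the maximum likelihood estimator is asymptotically normal and efficient, the posterior law is asymptotically Gaussian, and $\tilde\rho_n-\rho_n\to0$ in probability.
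\end{cor}

\end{document}
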